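# The phase diagram for additive functionals of conditioned Bienaymé-Galton-Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau^n$ be a critical Bienaymé-Galton-Watson tree with $n$ vertices whose offspring law is attracted to a stable law of index $\gamma\in(1,2]$. We determine the fluctuations of $\sum_w|\tau^n_w|^\alpha\,\mathfrak h(\tau^n_w)^\beta$ for all real $\alpha,\beta$, where $|\tau^n_w|$ and $\mathfrak h(\tau^n_w)$ are the size and height of the subtree above $w$. A phase transition occurs on the line $\gamma\alpha+(\gamma-1)\beta=1-\gamma/2$. Below and on this line the limit is Gaussian and independent of the limiting stable tree. Above it the limit is a renormalized additive functional of that tree. This answers a question of Abraham, Delmas and Nassif. The result holds with all moments, and extends to tolls that depend on the whole geometry of the subtree. It also settles conjectures of Fill and Janson and of Fill, Janson and Wagner.

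## 1. Introduction

Let $\xi$ be an aperiodic offspring variable with $\mathbb E\xi=1$ and $p_0=\mathbb P(\xi=0)>0$. Let $S_n=\sum_{i\le n}(\xi_i-1)$, where the $\xi_i$ are independent copies of $\xi$. We assume throughout that for some $\gamma\in(1,2]$,
$$S_n/b(n)\xrightarrow{(d)}X_1,\qquad \mathbb E[\mathrm e^{-\lambda X_1}]=\mathrm e^{\lambda^\gamma}.$$
We choose $b$ positive and $C^1$ on $[1,\infty)$ with $xb'(x)/b(x)\to1/\gamma$, and we set $h(x)=x/b(x)$. Let $\tau$ be the Bienaymé-Galton-Watson tree with offspring $\xi$, and let $\tau^n$ be $\tau$ conditioned to have $n$ vertices.

For a finite tree $t$, let $\bar t$ be the real tree obtained by giving each edge length $1/h(|t|)$ and each vertex mass $1/|t|$. Aldous [2] and Duquesne [7] proved that $\bar\tau^n$ converges to the normalized stable tree $\mathcal T$ with branching mechanism $\lambda^\gamma$.

A *toll* is a complex-valued function $f$ on finite trees. Its *additive functional* is $F_f(t)=\sum_{w\in t}f(t_w)$, where $t_w$ is the fringe subtree formed by $w$ and its descendants. The main example is
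$$f(t)=|t|^\alpha\,\mathfrak h(t)^\beta\,\mathbf 1_{\{|t|\ge2\}},\qquad \theta=\alpha+\beta(1-1/\gamma).\tag{1.1}$$
Here $\theta$ is the growth exponent of $f(\tau^n)$.

Building on [6], Abraham, Delmas and Nassif [1] treated the global regime $\theta>1/\gamma$, assuming $b(n)\asymp n^{1/\gamma}$. There the rescaled functional converges to $\int_{\mathcal T}\sigma_y^\alpha\mathfrak h_y^\beta\,\ell(\mathrm dy)$, where $\ell$ is the length measure and $\sigma_y,\mathfrak h_y$ are the mass and height of the subtree $\mathcal T_y$ above $y$. This is the variable $\mathbf Z_{\alpha-1,\beta}$ whose behavior for large exponents was found by Nassif [17]. It is infinite when $\theta\le1/\gamma$.

Outside the global regime, limit laws for (1.1) were known only for finite variance. Janson's central limit theorem [14] then covers $\theta<0$. The case $\beta=0$ is the subject of Fill and Kapur [12], Fill and Janson [10], and Fill, Janson and Wagner [11]. For infinite variance, counts of a fixed fringe subtree are treated in [3]. The whole range $\theta\le1/\gamma$ for $\gamma<2$ is stated as an open question in [1, Remark 1.2(vi)], which also points out the gap $0\le\theta\le1/2$, $\beta\neq0$, for finite variance.

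We solve both problems. The fluctuations change at
$$\theta_c=\frac1\gamma-\frac12 .$$
Write $\mathbb N$ for the excursion measure of the stable tree, and $\sigma,\mathfrak h$ for its mass and height. One centering works in every regime:
$$Y_n=F_f(\tau^n)-n\,\mathbb E\big[f(\tau)\mathbf 1_{\{|\tau|\le n\}}\big].$$

**Theorem 1.1.** *Assume that $b(n)/n^{1/\gamma}$ has a limit in $(0,\infty)$. Let $f$ be given by (1.1) with $(\alpha,\beta)\in\mathbb R^2\setminus\{(0,0)\}$. The following convergences hold in distribution, jointly with $\bar\tau^n\to\mathcal T$, and with all moments. Each limit has positive variance.*

1. *If $\theta<\theta_c$, then $Y_n/\sqrt n$ converges to a centered Gaussian variable independent of $\mathcal T$.*
2. *If $\theta=\theta_c$, the same holds for $Y_n/\sqrt{n\log n}$.*
3. *If $\theta>\theta_c$, then $Y_n/(n^\alpha h(n)^{\beta+1})$ converges to*
$$\lim_{\varepsilon\to0}\Big(\int_{\mathcal T}\mathbf 1_{\{\sigma_y>\varepsilon\}}\sigma_y^\alpha\mathfrak h_y^\beta\,\ell(\mathrm dy)-\mathbb N\big[\sigma^\alpha\mathfrak h^\beta;\ \varepsilon<\sigma\le1\big]\Big),$$
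*where the limit in $\varepsilon$ exists in $L^p$ for every $p<\infty$.*

We prove a more general statement, with no extra condition on $b$. Let $\mathbb T$ be the space of weighted rooted compact real trees, with the Gromov-Hausdorff-Prokhorov distance $d_{\rm GHP}$. A real function $\Phi$ on trees of mass $1$ and positive height is *tame* if there are $C,q\geq0$ with the following property. For every $R\ge1$, on the set $\{1/R\le\mathfrak h\le R\}$, the function $\Phi$ is bounded by $CR^q$ and is $CR^q$-Lipschitz. Real powers of the height and of the diameter are tame. So are the mean distance to the root, the mean distance between two points, and products of all these.

We consider tolls of the form
$$f(t)=a(|t|)\,\Phi(\bar t)\quad\text{for }|t|\ge2,\qquad a(x)=x^\theta L(x).\tag{1.2}$$
Here $\Phi$ is tame, $\theta\in\mathbb C$, and $L>0$ is $C^1$ with $xL'(x)/L(x)\to0$. The value of $f$ at the one-vertex tree $\bullet$ is arbitrary. The toll (1.1) corresponds to $a(x)=x^\alpha h(x)^\beta$ and $\Phi=\mathfrak h^\beta$. Set
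$$v(n)=\sum_{k\le n}\frac{|a(k)|^2}{b(k)^2},\qquad \mathbf f(T)=\sigma^\theta\,\Phi(\mathsf{norm}_\gamma T),$$
where $\mathsf{norm}_\gamma$ divides masses by $\sigma$ and distances by $\sigma^{1-1/\gamma}$.

**Theorem 1.2.** *Let $f$ be given by (1.2). Exactly one of the following cases occurs. In each, the convergence holds in distribution, jointly with $\bar\tau^n\to\mathcal T$, and with all moments.*

1. *If $v(\infty)<\infty$, then $Y_n/\sqrt n$ converges to a centered, possibly complex, Gaussian variable independent of $\mathcal T$.*
2. *If $v(\infty)=\infty$ and $\operatorname{Re}\theta=\theta_c$, the same holds for $Y_n/\sqrt{nv(n)}$. The limit is real if $\theta$ is real and rotation invariant otherwise. Its variance $\varsigma^2$, given in (6.4), depends only on $(\gamma,\theta,\Phi)$.*
3. *If $\operatorname{Re}\theta>\theta_c$, then $Y_n/(a(n)h(n))$ converges to $Z=\lim_{\varepsilon\to0}Z^\varepsilon$. This limit exists in $L^p$ for every $p<\infty$, and*
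$$Z^\varepsilon=\int_{\mathcal T}\mathbf 1_{\{\sigma_y>\varepsilon\}}\mathbf f(\mathcal T_y)\,\ell(\mathrm dy)-\mathbb N[\mathbf f;\ \varepsilon<\sigma\le1].$$

For a general $\Phi$ the limit may be constant. The next result excludes this for (1.1). Together with Theorem 1.2, it implies Theorem 1.1.

**Theorem 1.3.** *For the toll (1.1) with $(\alpha,\beta)\ne(0,0)$, and for any $b$, we have $\operatorname{Var}F_f(\tau^n)\asymp nv(n)$.*

The threshold has a simple explanation. The tree $\tau^n$ contains about $n/K$ disjoint fringe subtrees of size about $K$. Each has about $h(K)$ vertices with a toll of order $a(K)$. So scale $K$ should contribute a variance of order $nK|a(K)|^2/b(K)^2$, and $nv(n)$ is the sum of these contributions over dyadic $K$.

The main difficulty is to show that different scales are nearly orthogonal. We do so by approximating $\Phi$ by a functional that barely changes when a leaf is replaced by a small tree. Transitions of a similar type occur in other recursive models, see for example [15].

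**Remark 1.4.** For $\Phi\equiv1$, with $c_\gamma=1/(\gamma\Gamma(1-1/\gamma))$, the critical variance is
$$\varsigma^2=2c_\gamma^2\,\Gamma(1-1/\gamma)\operatorname{Re}\frac{\Gamma(\theta-1/\gamma)}{\Gamma(\theta+1-2/\gamma)}.\tag{1.3}$$
For $\gamma=2$ this agrees with the constant in [11, Theorem 1.4].

Take $f(t)=|t|^\theta$ and $\operatorname{Var}\xi<\infty$. Theorem 1.2 then gives the convergence with all moments in [10, Theorem 1.3] and [11, Theorems 1.4 and 1.5], without their assumption $\mathbb E\xi^{2+\delta}<\infty$. This was conjectured in [10, Remark 1.4] and [11, Problem 1.12].

The conjecture in [11] also concerns the shape functional, whose toll is $\log|t|$. It predicts convergence of all moments at scale $\sqrt{n\log n}$ under finite variance alone. That part is false.

**Proposition 1.5.** *If $\mathbb P(\xi=k)\sim ck^{-3}(\log k)^{-4/3}$ with $c>0$, then $\operatorname{Var}\xi<\infty$, but the second moment of $\sum_w\log|\tau^n_w|-n\mathbb E\log|\tau|$ is not $O(n\log n)$.*

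Section 2 collects the known results that we use. Section 3 proves moment bounds and a conditioned central limit theorem for arbitrary tolls, and Section 4 proves the decorrelation of scales. Theorem 1.2 is proved in Sections 5 and 6, and Theorem 1.3 in Section 7. Section 8 contains two postponed proofs and the proof of Proposition 1.5.

## 2. Discrete trees and the stable tree

Constants $C,c>0$ may depend on $\xi$, $f$ and the moment exponent $p$, but not on sizes or scales. We use Potter's bounds and Karamata's theorem [5] freely.

### 2.1. Discrete trees

Put $\pi_n=\mathbb P(|\tau|=n)=\mathbb P(S_n=-1)/n$ and $u_n=\mathbb P(S_n=0)$. We only consider sizes with $\pi_n>0$. The local limit theorem [13, Theorem 4.2.1] says that $b(n)\mathbb P(S_n=x)-\varrho(x/b(n))\to0$ uniformly in $x\in\mathbb Z$. Here $\varrho$ is the bounded continuous density of $X_1$, and $\varrho(0)=c_\gamma$. Hence
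$$\pi_n\sim\frac{c_\gamma}{nb(n)},\qquad u_n\sim\frac{c_\gamma}{b(n)},\qquad\sum_{m\le n}u_m\le Ch(n).\tag{2.1}$$

A *context* $\mathsf c$ is a tree with a distinguished leaf, called the hole. We write $\mathsf c[t]$ for the tree obtained by putting $t$ in the hole. Let $\omega(\mathsf c)=\mathbb P(\tau=\mathsf c[\bullet])/p_0$, so that $\mathbb P(\tau=\mathsf c[t])=\omega(\mathsf c)\mathbb P(\tau=t)$. Whenever the sums converge absolutely,
$$\mathbb E[G(\tau)F_\varphi(\tau)]=\sum_t\mathbb P(\tau=t)\varphi(t)\sum_{\mathsf c}\omega(\mathsf c)G(\mathsf c[t]).\tag{2.2}$$
By the cyclic lemma, the contexts with $m$ vertices besides the hole have total weight $u_m$. Thus
$$\mathbb E F_\varphi(\tau^n)=\sum_{k\le n}\frac{\pi_ku_{n-k}}{\pi_n}\,\mathbb E\varphi(\tau^k).\tag{2.3}$$

We use the random walk representation of fringe subtrees, as in Janson [14]. Let $\tau_{(i)}$ be the tree whose depth-first degree sequence is an initial segment of $(\xi_i,\xi_{i+1},\dots)$. A toll $\varphi$ has *range* $K$ if it vanishes on trees with more than $K$ vertices. Then $\varphi(\tau_{(i)})$ depends on at most $K$ consecutive variables, starting with $\xi_i$. Set
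$$W_m(\varphi)=\sum_{i=1}^m\big(\varphi(\tau_{(i)})-\mathbb E\varphi(\tau)\big),\qquad Y_n(\varphi)=F_\varphi(\tau^n)-n\mathbb E\varphi(\tau).$$

In the *bridge model*, we condition on $S_n=-1$ and extend $\xi_1,\dots,\xi_n$ periodically. Exactly one rotation codes a tree, and this tree is distributed as $\tau^n$. Its fringe subtrees are $\tau_{(1)},\dots,\tau_{(n)}$, so $W_n(\varphi)=Y_n(\varphi)$ in this model.

By the local limit theorem, any $m\le3n/4$ consecutive variables of the bridge model have a density bounded by $C$ with respect to independent ones. Cutting the sum into two halves gives
$$\|Y_n(\varphi)\|_p\le C\max_{m\le n}\|W_m(\varphi)\|_p\qquad\text{if $\varphi$ has range $K\geq1$ and $n>8K$.}\tag{2.4}$$
Unless stated otherwise, $W_m$ refers to independent variables.

### 2.2. The stable tree

We use the version of $d_{\rm GHP}$ defined by correspondences, see [17, Section 2]. We need three elementary bounds.

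- Projecting a tree and its measure onto a rooted subtree costs at most the largest displacement.
- Changing the measure costs at most the total variation of the change.
- Multiplying distances by $\lambda$ costs at most $2|\lambda-1|\mathfrak h$.

Under $\mathbb N$, the mass has density $c_\gamma x^{-1-1/\gamma}$. Given the mass, the normalized tree has the law $\mathbb N^{(1)}$ of $\mathcal T$. We rely on the following results.

**(A)** In the bridge model, $(S_{\lfloor n\cdot\rfloor}/b(n),\bar\tau^n)$ converges in distribution to $(X^{\rm br},\mathcal T)$. Here $X^{\rm br}$ is the stable bridge from $0$ to $0$, and $\mathcal T$ is a measurable function of it. This combines the convergence of bridges, the almost sure continuity of the Vervaat transform, and the joint convergence of the Łukasiewicz path and height process. See [7] and [16, Eq. (1)].

**(B)** For every real $p$, $\sup_{n\ge2}\mathbb E[\mathfrak h(\bar\tau^n)^p]<\infty$. See [16, Theorems 1 and 2] and the lower tail bound stated after them.

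**(C)** Let $T^n_w$ be the subtree of $\bar\tau^n$ above $w$, with the induced distance and measure. For bounded continuous $G$, jointly with $\bar\tau^n\to\mathcal T$,
$$\frac1{h(n)}\sum_w\frac{|\tau^n_w|}{n}G(T^n_w)\xrightarrow{(d)}\int_{\mathcal T}\sigma_yG(\mathcal T_y)\,\ell(\mathrm dy).$$
See [1, Theorem 1.3 and Corollary 1.4]. The convergence is joint because it comes from the continuity of the right side as a function of the tree. For $G\ge0$, [1, Proposition 1.6] gives
$$\mathbb N^{(1)}\Big[\int G(\mathcal T_y)\,\ell(\mathrm dy)\Big]=\mathbb N\big[(1-\sigma)^{-1/\gamma}G;\ \sigma<1\big].\tag{2.5}$$

**(D)** *Bismut's decomposition.* Let $U$ be a uniform leaf and $H(U)$ its height. Under $\mathbb N[\sigma\,\cdot\,]$, $H(U)$ is distributed according to Lebesgue measure. Given $H(U)=l$, the trees grafted on the ancestral line of $U$ form a Poisson point process on $[0,l]$. Its intensity satisfies $\mathbb N^{\rm B}[\mathfrak h>x]=c/x$. See [8, Theorem 4.5] and [17, Theorem 3.2 and Lemma 4.1].

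Let $\Phi_R$ be an extension to $\mathbb T$ of the restriction of $\Phi$ to $\{1/R\le\mathfrak h\le R\}$, with supremum and Lipschitz constant at most $CR^q$. Then $|\Phi-\Phi_R|\le C(\mathfrak h\vee\mathfrak h^{-1})^{q+1}/R$. By (B), for all $k\ge2$,
$$\|f(\tau^k)\|_p\le C|a(k)|,\qquad\|(\Phi-\Phi_R)(\bar\tau^k)\|_p\le C/R.\tag{2.6}$$
In particular $\mathbb E\Phi(\bar\tau^k)\to\mathbb N^{(1)}[\Phi]$. The following consequence of (C) is proved in Section 8.1.

**Lemma 2.1.** *Let $\psi_n\to\psi$ uniformly on $[0,1]$. Assume that all these functions vanish on a fixed neighborhood of $0$, and that $\psi$ is bounded with finitely many discontinuities. Then, jointly with $\bar\tau^n\to\mathcal T$,*
$$\frac1{a(n)h(n)}\sum_w\psi_n(|\tau^n_w|/n)f(\tau^n_w)\xrightarrow{(d)}\int_{\mathcal T}\psi(\sigma_y)\mathbf f(\mathcal T_y)\,\ell(\mathrm dy).$$

## 3. Moment bounds and a conditioned central limit theorem

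The tolls in this section are arbitrary. For independent centered variables and $p\ge2$, Rosenthal's inequality reads
$$\Big\|\sum\zeta_i\Big\|_p\le C\Big(\sum\|\zeta_i\|_2^2\Big)^{1/2}+C\Big(\sum\|\zeta_i\|_p^p\Big)^{1/p}.$$
Let $\varphi$ have range $K\ge1$, and cut $W_m(\varphi)$ into blocks of $\lceil K/2\rceil$ terms. Blocks with the same label modulo $3$ are independent, so
$$\|W_m(\varphi)\|_p\le C\sqrt{1+m/K}\max_{l\le\lceil K/2\rceil}\|W_l(\varphi)\|_p.\tag{3.1}$$

We first bound the contribution of one scale.

**Lemma 3.1.** *Let $p\ge2$ and $K\ge1$. Assume that $\varphi(t)=0$ unless $K/2<|t|\le K$, and that $\|\varphi(\tau^k)\|_p\le A$ for all $k$. Then for all $n$,*
$$\|W_n(\varphi)\|_p+\|Y_n(\varphi)\|_p\le CA\frac{\sqrt K}{b(K)}\sqrt{n+K},$$
*where $C$ depends only on $\xi$ and $p$.*

*Proof.* For $x_i\ge0$ we have $(\sum_ix_i)^p\le p\sum_ix_i(\sum_{j\ge i}x_j)^{p-1}$. So if $t_1,t_2,\dots$ are trees, each a proper fringe subtree of the previous one, then
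$$\Big(\sum_i|\varphi(t_i)|\Big)^p\le p\sum_i\varphi^*(t_i),\qquad\text{where }\varphi^*=|\varphi|F_{|\varphi|}^{\,p-1}.\tag{3.2}$$
Let $M=\max_{k\le K}\|F_{|\varphi|}(\tau^k)\|_p$, which is finite. Hölder's inequality gives $\mathbb E\varphi^*(\tau^k)\le AM^{p-1}\mathbf 1_{\{K/2<k\le K\}}$. By (2.1) and (2.3),
$$K\,\mathbb E\varphi^*(\tau)+\max_{n\le8K}\mathbb EF_{\varphi^*}(\tau^n)\le Ch(K)AM^{p-1}.\tag{3.3}$$

In a tree with at most $K$ vertices, the fringe subtrees larger than $K/2$ are nested. Hence (3.2) and (3.3) give $M^p\le Ch(K)AM^{p-1}$. So $M\le CAh(K)$, and the right side of (3.3) is at most $C(Ah(K))^p$.

Among $\lceil K/2\rceil$ consecutive indices, the trees $\tau_{(i)}$ larger than $K/2$ are also nested. By (3.2), the sum of $|\varphi(\tau_{(i)})|$ over such a block has $L^p$ norm at most $CAh(K)$. This holds for independent variables, and also in the bridge model when $n\le8K$.

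The bound on $W_n$ now follows from (3.1). For $n>8K$, the bound on $Y_n$ follows from (2.4). For $n\le8K$ there are at most $16$ blocks, and $|n\mathbb E\varphi(\tau)|\le CAh(K)$. ∎

Let $\mathbf 1_\bullet$ be the indicator of the one-vertex tree, so that $F_{\mathbf 1_\bullet}$ counts leaves. The case $K=1$ gives
$$\|W_n(\mathbf 1_\bullet)\|_p+\|Y_n(\mathbf 1_\bullet)\|_p\le C\sqrt n.\tag{3.4}$$

Let $\varphi$ be real with integer range $K$. Given $\tau_{(1)}$, a tree $\tau_{(i)}$ with $i>|\tau_{(1)}|$ has the law of $\tau$, and the other $\tau_{(i)}$ are the fringe subtrees of $\tau_{(1)}$. Summing covariances gives, for $m\ge K$,
$$\operatorname{Var}W_m(\varphi)=\operatorname{Var}W_K(\varphi)+(m-K)V(\varphi),\tag{3.5}$$
where
$$V(\varphi)=2\,\mathbb E\big[\varphi(\tau)\big(F_\varphi(\tau)-|\tau|\,\mathbb E\varphi(\tau)\big)\big]-\operatorname{Var}\varphi(\tau).\tag{3.6}$$

At the critical exponent, adding scales by the triangle inequality loses too much. The next lemma converts a variance bound into bounds on all moments.

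**Lemma 3.2.** *Let $p>2$. For $K\in\{1,2,4,\dots\}$, let $\varphi_K$ be a real toll of range $K$, and put $\varphi_{1/2}=0$. Suppose that $(v_K)$ is nondecreasing and that for all $m,K$,*
$$V(\varphi_K)\le v_K,\qquad\|W_m(\varphi_K-\varphi_{K/2})\|_p^2\le(m+K)v_K.$$
*Then $\|W_m(\varphi_K)\|_p^2\le C(m+K)v_K$, where $C$ depends only on $p$.*

*Proof.* We may assume $v_K>0$. By (3.1), it suffices to bound
$$M_K=\max_{m\le K}\|W_m(\varphi_K)\|_p\big/\sqrt{Kv_K}.$$
Let $D$ be a power of $2$ and let $m\le D^2K$. Cut $W_m(\varphi_K)$ into at most $D$ blocks of $DK$ terms, the last one possibly shorter. By (3.5), each block has variance at most $(D+M_K^2)Kv_K$. By (3.1), each has $L^p$ norm at most $CM_K\sqrt{DKv_K}$.

Rosenthal's inequality, applied to the even and odd blocks separately, gives
$$\|W_m(\varphi_K)\|_p\le C\big(1+D^{1/p-1/2}M_K\big)\sqrt{D^2Kv_K}.$$
Adding the $2\log_2D$ increments from $\varphi_K$ to $\varphi_{D^2K}$, we get
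$$M_{D^2K}\le C+3\log_2D+CD^{1/p-1/2}M_K.$$
Fix $D$ so that the coefficient of $M_K$ is at most $1/2$. The triangle inequality gives $M_K\le\sqrt2(1+\log_2K)$, which controls the initial values $K<D^2$. Hence $M_K$ is bounded. ∎

**Lemma 3.3.** *Let $\varphi_n$ be real tolls of integer range $K_n=o(n)$. Assume that $\|W_m(\varphi_n)\|_4^2\le C(m+K_n)$ for all $m,n$, that $V(\varphi_n)\to V$, and that $\mathbb E\varphi_n(\tau)\to\nu$. Then, jointly with $\bar\tau^n\to\mathcal T$, the variable $Y_n(\varphi_n)/\sqrt n$ converges to a centered Gaussian variable independent of $\mathcal T$. Its variance is $V-\nu^2/\operatorname{Var}\xi$, with $1/\infty=0$.*

*Proof.* **Step 1: independent variables.** Cut the indices into blocks of length $l_n$, where $K_n\ll l_n\ll n$. Delete from $W_{\lfloor nt\rfloor}(\varphi_n)$ the incomplete block and the last $K_n$ terms of each block. The error has variance $O(nK_n/l_n+l_n)=o(n)$.

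The remaining block sums, paired with the increments of $S$ over the blocks, are independent and identically distributed. A block sum has variance $(V+o(1))l_n$ and fourth moment $O(l_n^2)$. Consider the process
$$\big(S_{\lfloor nt\rfloor}/b(n),\ W_{\lfloor nt\rfloor}(\varphi_n)/\sqrt n\big)_{t\ge0}.$$
By Lyapunov's theorem, each of its subsequential finite-dimensional limits is a Lévy process $(X,W)$, where $X$ is stable and $W$ is a Brownian motion of variance $V$.

If $\gamma<2$, then $X$ has no Gaussian part and $W$ has no jumps, so they are independent.

If $\gamma=2$, the pair is Gaussian, and we compute its covariance. The increments of $S$ along a tree sum to $-1$. So each retained term has covariance $-\mathbb E\varphi_n(\tau)$ with $S_n$. Moreover $S_n/b(n)$ is bounded in $L^{3/2}$, as always in the Gaussian domain of attraction, and the second coordinate is bounded in $L^4$. Their product is therefore uniformly integrable, and
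$$\mathbb E[X_1W_1]=-\nu\lim\sqrt n/b(n)=-\nu\sqrt{2/\operatorname{Var}\xi}.$$
In both cases $W=\lambda X+B$ for a constant $\lambda$, where $B$ is a Brownian motion of variance $V-\nu^2/\operatorname{Var}\xi$, independent of $X$.

**Step 2: conditioning.** Let $t<t'<1$. For large $n$, the process up to time $t$ depends on the first $\lfloor nt'\rfloor$ variables. Their density in the bridge model is uniformly close to a fixed bounded continuous function of $S_{\lfloor nt'\rfloor}/b(n)$. So in that model the finite-dimensional limit on $[0,1)$ is $(X^{\rm br},\lambda X^{\rm br}+B)$, with $B$ independent of $X^{\rm br}$.

For $t\ge1/2$, rotation invariance and the density bound show that $W_n-W_{\lfloor nt\rfloor}$ has second moment at most $C(1-t)n+o(n)$ in the bridge model. Letting $t\to1$, we see that $W_n/\sqrt n$ converges to $B_1$, jointly with the convergence of the bridge. We conclude by (A). ∎

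## 4. Decorrelation of scales

Let $f$ be given by (1.2). Fix a Lipschitz probability density $\chi$ on $\mathbb R$ supported in $[0,1]$, and set $\chi_s(x)=\chi(s-\log x)$. Then $\chi_s$ is supported in $[\mathrm e^{s-1},\mathrm e^s]$, and $\int_0^\infty\chi_s(x)\,\mathrm ds=1$ for $x\ge1$. For $s\ge0$ define
$$f_s(t)=\chi_s(|t|)f(t)\mathbf 1_{\{|t|\ge2\}},\qquad g_s=f_s-\frac{\mathbb Ef_s(\tau)}{p_0}\mathbf 1_\bullet,\qquad z(s)=\frac{a(\mathrm e^s)\,\mathrm e^{s/2}}{b(\mathrm e^s)}.$$
We center $f_s$ with the leaf indicator so that $g_s$ has mean zero and still has range $\mathrm e^s$. By (2.1), (2.6), Lemma 3.1 and (3.4),
$$\mathbb E|f_s(\tau)|\le C|z(s)|\mathrm e^{-s/2},\qquad\|W_n(g_s)\|_p+\|F_{g_s}(\tau^n)\|_p\le C|z(s)|\sqrt{n+\mathrm e^s}.\tag{4.1}$$
Set
$$Q(s,s')=\mathbb E\big[\overline{g_s(\tau)}\,F_{g_{s'}}(\tau)\big],\qquad Q^*(s,s')=\mathbb E\big[g_s(\tau)F_{g_{s'}}(\tau)\big].$$

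**Proposition 4.1.** *There is $\delta>0$ such that for all $s,s'\ge0$,*
$$|Q(s,s')|+|Q^*(s,s')|\le C|z(s)z(s')|\,\mathrm e^{-\delta|s-s'|}.$$

*Proof.* Complex conjugation plays no role, so we treat $Q^*$. Put $K=\mathrm e^s$ and $k=\mathrm e^{s'}$. By (4.1), the tree $\bullet$ contributes at most $C|z(s)z(s')|/\sqrt{Kk}$. It remains to bound $\mathbb E[f_s(\tau)F_{g_{s'}}(\tau)]$.

If $s'>s+1$, only leaves contribute to $F_{g_{s'}}(t)$ for $|t|\le K$. Then (4.1) gives the bound $C|z(s)z(s')|\sqrt{K/k}$. If $|s-s'|$ is bounded, we use (4.1) and the Cauchy-Schwarz inequality given $|\tau|$. We may thus assume that
$$\eta:=(k/K)^{1/8}\le1/24.$$

**Step 1: a smoothed toll.** Let $J$ be the set of integers in $[\eta K,2\eta K]$. Note that $\eta K\ge k$. For $j\in J$ and $|t|\ge K/6$, let $\bar t^{[j]}$ be the projection of $\bar t$ and its measure onto the subtree spanned by $\{w:|t_w|>j\}$. This is a discrete form of mass erasure, see [9]. With $\rho=(1-1/\gamma)/2$ and $R=\eta^{-\rho/(q+1)}$, set
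$$\tilde f(t)=a(|t|)\chi_s(|t|)\,\frac1{|J|}\sum_{j\in J}\Phi_R(\bar t^{[j]}).$$

**Step 2: $\tilde f$ is close to $f_s$.** Let $K/\mathrm e\le n\le K$ and $j\in J$. Let $D-1$ be the largest height of a fringe subtree of $\tau^n$ with at most $j$ vertices. The projection moves points by at most $D/h(n)$.

A tree of height $D-1$ has fringe subtrees of every smaller height. Hence
$$D^{p+1}\le(p+1)\sum_w(1+\mathfrak h(\tau^n_w))^p\,\mathbf 1_{\{|\tau^n_w|\le j\}}.$$
Since $j\le n/2$, (2.3) and (B) give, for large $p$,
$$\mathbb ED^{p+1}\le Cn\sum_{l\le j}\frac{h(l)^p}{lb(l)}\le C\,\frac nj\,h(j)^{p+1}.$$
For a large fixed $p$, Potter's bounds now give $\|D\|_2\le C\eta^\rho h(n)$. With (2.6),
$$\|(f_s-\tilde f)(\tau^n)\|_2\le C|a(K)|(R^{-1}+R^q\eta^\rho)\le C|a(K)|/R.$$
By (4.1) and the Cauchy-Schwarz inequality given $|\tau|$,
$$\big|\mathbb E[(f_s-\tilde f)(\tau)F_{g_{s'}}(\tau)]\big|\le C|z(s)z(s')|/R.\tag{4.2}$$

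**Step 3: $\tilde f$ is insensitive to small subtrees.** Let $|t|\le k$, and put $t_0=\mathsf c[\bullet]$ and $t_1=\mathsf c[t]$. Unless $\tilde f$ vanishes at both trees, both sizes lie in $[K/6,2K]$.

No vertex of $t$ survives the erasure at level $j\in J$. So the vertices that survive in $t_1$ are those that survive in $t_0$, together with a path of $d_j\ge0$ ancestors of the hole. A given ancestor lies on this path for fewer than $k$ values of $j$. Therefore $\sum_jd_j\le k\,\mathfrak h(t_0)$.

Contracting this path maps the projected counting measure of $t_1$ to that of $t_0$, plus an atom of mass $|t|-1$. Also $h(|t_1|)/h(|t_0|)=1+O(k/K)$. Hence
$$d_{\rm GHP}\big(\bar t_0^{[j]},\bar t_1^{[j]}\big)\le C\frac{d_j}{h(K)}+C\frac kK\Big(1+\frac{\mathfrak h(t_0)}{h(K)}\Big).$$
The function $a\chi_s$ is $C|a(K)|/K$-Lipschitz, and $R^q\le\eta^{-1}$. Averaging over $j$ gives
$$|\tilde f(\mathsf c[t])-\tilde f(\mathsf c[\bullet])|\le C|a(K)|\,\eta^{-2}\frac kK\Big(1+\frac{\mathfrak h(\mathsf c[\bullet])}{h(K)}\Big).\tag{4.3}$$

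**Step 4: summing over contexts.** By (2.2) and the definition of $g_{s'}$,
$$\mathbb E[\tilde f(\tau)F_{g_{s'}}(\tau)]=\sum_t\mathbb P(\tau=t)f_{s'}(t)\sum_{\mathsf c}\omega(\mathsf c)\big(\tilde f(\mathsf c[t])-\tilde f(\mathsf c[\bullet])\big).$$
A tree of size at most $2K$ has at most $2K$ leaves. So by (2.1) and (B),
$$\sum_{\mathsf c:\ K/6\le|\mathsf c[\bullet]|\le2K}\omega(\mathsf c)\Big(1+\frac{\mathfrak h(\mathsf c[\bullet])}{h(K)}\Big)\le Ch(K).$$
With (4.1) and (4.3), this gives
$$\big|\mathbb E[\tilde f(\tau)F_{g_{s'}}(\tau)]\big|\le C\frac{|z(s')|}{\sqrt k}\,h(K)|a(K)|\,\eta^{-2}\frac kK=C|z(s)z(s')|(k/K)^{1/4}.$$
Since $1/R$ is a positive power of $k/K$, this and (4.2) finish the proof. ∎

## 5. Asymptotic behavior in the case $\operatorname{Re}\theta>\theta_c$

*Proof of Theorem 1.2(3).* Fix $\varepsilon\in(0,1)$ and write
$$Y_n=Y_n\big(f\mathbf 1_{\{|\cdot|\le\varepsilon n\}}\big)+Y_n\big(f\mathbf 1_{\{\varepsilon n<|\cdot|\le n\}}\big).$$
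Apply Lemma 3.1 to the first term at the scales $2^{-j}\varepsilon n\geq1$. The function $|z(\log x)|$ is regularly varying with index $\operatorname{Re}\theta-\theta_c>0$. So the $L^p$ norm of this term is at most $C\sqrt n\,|z(\log\varepsilon n)|$. Since $\sqrt n\,z(\log n)=a(n)h(n)$,
$$\limsup_{n\to\infty}\frac{\|Y_n(f\mathbf 1_{\{|\cdot|\le\varepsilon n\}})\|_p}{|a(n)|h(n)}\le C\varepsilon^{\operatorname{Re}\theta-\theta_c}.\tag{5.1}$$

After division by $a(n)h(n)$, the second term is bounded in $L^p$ by Lemma 3.1. By (2.1) and (2.6), its centering converges to $\mathbb N[\mathbf f;\varepsilon<\sigma\le1]$. Lemma 2.1 then shows that it converges to $Z^\varepsilon$, jointly with the tree.

The same argument applies to the sizes in $(\varepsilon'n,\varepsilon n]$. By (5.1) and Fatou's lemma, $\|Z^{\varepsilon'}-Z^\varepsilon\|_p\le C\varepsilon^{\operatorname{Re}\theta-\theta_c}$ for $\varepsilon'<\varepsilon$. Hence $Z$ exists. The joint convergence follows from (5.1) and [4, Theorem 3.2]. The moments converge because the sequence is bounded in every $L^p$. ∎

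**Remark 5.1.** Consider (1.1) with $\beta$ fixed. The bound (5.1) is locally uniform in complex $\alpha$, so the cumulants of $Z$ are analytic on $\{\operatorname{Re}\theta>\theta_c\}$. For $\theta>1/\gamma$, the variable $Z$ is bounded below, and it is nonconstant by Theorem 1.3. Some cumulant of order at least $3$ is then nonzero. Thus $Z$ is not Gaussian for $\theta>\theta_c$, except possibly on a discrete set of values. We do not prove that this set is empty.

## 6. Asymptotic behavior in the case $\operatorname{Re}\theta\le\theta_c$

In this case $v$ is slowly varying, and
$$|z(\log n)|^2\asymp v(2n)-v(n)=o(v(n)).$$
The integral $\int_0^{\log n}|z|^2$ is bounded if $v$ is bounded, and is equivalent to $v(n)$ otherwise. Also $n\mathbb E[|f(\tau)|;|\tau|>n]=o(\sqrt{nv(n)})$, so the centering in $Y_n$ may be replaced by $n\mathbb Ef(\tau)$.

*Proof of Theorem 1.2(1) and (2).* **Step 1: removing the largest scales.** For $K$ a power of $2$, let $G_K=\int_0^{\log K}g_s\,\mathrm ds$. This toll has mean zero and range $K$. For $K\le n$,
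$$f\mathbf 1_{\{|\cdot|\le n\}}=G_K+\lambda_K\mathbf 1_\bullet+r_{K,n},\qquad\lambda_K=f(\bullet)+\frac1{p_0}\int_0^{\log K}\mathbb Ef_s(\tau)\,\mathrm ds.$$
Here $|r_{K,n}|\le|f|$, and $r_{K,n}$ is supported on sizes in $[K/\mathrm e,n]$. By (4.1), $\lambda_K$ has a finite limit $\lambda$.

When $n/K$ stays bounded, Lemma 3.1 gives $\|Y_n(r_{K,n})\|_p=o(\sqrt{nv(n)})$. A diagonal argument therefore gives powers of two $K_n\to\infty$, with $K_n=o(n)$ and $v(K_n)\sim v(n)$, such that for every $p$,
$$\big\|Y_n-Y_n(G_{K_n}+\lambda\mathbf 1_\bullet)\big\|_p=o\big(\sqrt{nv(n)}\big).\tag{6.1}$$

**Step 2: moments.** Let $K_0\le K$ be powers of $2$, and let $\varphi$ be the real or imaginary part of $G_K-G_{K_0}$. Using (3.6), Proposition 4.1 and $2|z(s)z(s')|\le|z(s)|^2+|z(s')|^2$, we get
$$V(\varphi)\le C\int_{\log K_0}^{\log K}|z|^2.$$
The increment condition of Lemma 3.2 follows from (4.1), with the tolls taken to be zero for $K\le K_0$. Hence
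$$\|W_m(G_K-G_{K_0})\|_p^2\le C(m+K)\int_{\log K_0}^{\log K}|z(s)|^2\,\mathrm ds,\tag{6.2}$$
with $C$ independent of $K_0$. Take $K_0=1$ and use (2.4), (3.4) and (6.1). This shows that $Y_n/\sqrt{nv(n)}$ is bounded in every $L^p$. It remains to prove convergence in distribution.

**Step 3: the case $v(\infty)<\infty$.** Fix $K_0$. By Lemma 3.3 and the Cramér-Wold device, $Y_n(G_{K_0}+\lambda\mathbf 1_\bullet)/\sqrt n$ converges to a centered Gaussian variable independent of $\mathcal T$. By (6.1), (6.2) and (2.4),
$$\limsup_{n\to\infty}\frac1n\big\|Y_n-Y_n(G_{K_0}+\lambda\mathbf 1_\bullet)\big\|_2^2\le C\int_{\log K_0}^\infty|z|^2.$$
The right side tends to $0$ as $K_0\to\infty$. So the limiting covariance matrices converge, and [4, Theorem 3.2] gives (1).

**Step 4: the critical variance.** Now assume $v(\infty)=\infty$ and $\operatorname{Re}\theta=\theta_c$. Fix $r\in\mathbb R$ and let $K=\mathrm e^s\to\infty$. Up to the negligible contribution of $\bullet$, the quantity $Q(s,s+r)$ equals
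$$\sum_n\pi_n\,\overline{a(n)}\,\chi_0(n/K)\ \mathbb E\Big[\Phi(\bar\tau^n)\Big(F_{f_{s+r}}(\tau^n)-\frac{\mathbb Ef_{s+r}(\tau)}{p_0}F_{\mathbf 1_\bullet}(\tau^n)\Big)\Big].$$
When $n/K\to x$, Lemma 2.1 applies to $F_{f_{s+r}}(\tau^n)$ with $\psi=\chi_r(x\,\cdot)$. Moreover $F_{\mathbf 1_\bullet}(\tau^n)/n\to p_0$ in $L^2$, and
$$\frac{b(K)}{a(K)}\,\mathbb Ef_{s+r}(\tau)\to\mathbb N[\chi_r(\sigma)\mathbf f].$$
The bounds (2.6) and (4.1) give uniform integrability. By (2.1) and scaling, $Q(s,s+r)/|z(s)|^2$ converges to
$$\kappa(r)=\mathbb N\Big[\chi_0(\sigma)\overline{\mathbf f(\mathcal T)}\Big(\int\chi_r(\sigma_y)\mathbf f(\mathcal T_y)\,\ell(\mathrm dy)-\sigma\,\mathbb N[\chi_r(\sigma)\mathbf f]\Big)\Big].\tag{6.3}$$

Since $|z(\log x)|$ is slowly varying, Proposition 4.1 and Potter's bounds give $|Q(s,s+r)|\le C|z(s)|^2\mathrm e^{-\delta|r|/2}$. So $\kappa$ is integrable, and we define
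$$\varsigma^2=2\operatorname{Re}\int_{\mathbb R}\kappa(r)\,\mathrm dr.\tag{6.4}$$
Dominated convergence gives $\int_0^\infty Q(s,s')\,\mathrm ds'=|z(s)|^2(\int\kappa+o(1))$. The region $s\le\log K<s'$ contributes $O(|z(\log K)|^2)$ to the double integral of $Q$. Therefore
$$\mathbb E\big[\overline{G_K(\tau)}F_{G_K}(\tau)\big]=\Big(\int\kappa+o(1)\Big)v(K).$$

In the same way, $\int_0^\infty Q^*(s,s')\,\mathrm ds'=z(s)^2(\kappa^*+o(1))$ for a constant $\kappa^*$. We have $z(s)^2=|z(s)|^2\mathrm e^{2is\operatorname{Im}\theta}$, and the logarithmic derivative of $|z|^2$ tends to $0$. If $\operatorname{Im}\theta\ne0$, integration by parts gives $\mathbb E[G_K(\tau)F_{G_K}(\tau)]=o(v(K))$. Finally,
$$\mathbb E|G_K(\tau)|^2\le C+C\sum_{k\le K}\frac{|a(k)|^2}{b(k)^2h(k)}=o(v(K)).$$

Let $\zeta\in\mathbb C$. By (3.6), $V(\operatorname{Re}(\zeta G_K))/v(K)$ tends to $(\operatorname{Re}\zeta)^2\varsigma^2$ if $\theta$ is real, and to $|\zeta|^2\varsigma^2/2$ otherwise. By (6.2), Lemma 3.3 applies to $\varphi_n=\operatorname{Re}(\zeta G_{K_n})/\sqrt{v(n)}$, with $\nu=0$. The leaf term in (6.1) is negligible by (3.4). This proves (2). ∎

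To obtain (1.3), take $\Phi\equiv1$ and use (2.5) and scaling in (6.3). This gives
$$\kappa(r)=c_\gamma^2\int_0^\infty\chi_0(x)\frac{\mathrm dx}x\int_0^\infty\chi_r(xy)\,y^{\theta-1-1/\gamma}\big((1-y)^{-1/\gamma}\mathbf 1_{\{y<1\}}-1\big)\mathrm dy.$$
Since $\operatorname{Re}\theta-1/\gamma=-1/2$, Fubini's theorem applies. We find $\int\kappa=c_\gamma^2\,\mathrm B(\theta-1/\gamma,1-1/\gamma)$, where $\mathrm B$ is the analytically continued Beta function.

## 7. Nondegeneracy of the limits

In this section $f$ is given by (1.1) with $(\alpha,\beta)\ne(0,0)$, and $F=F_f$. We use the following property of this toll:
$$F(\mathsf c[t])-F(t)\ \text{ depends on $t$ only through $|t|$ and $\mathfrak h(t)$.}\tag{7.1}$$
Let $\mathcal M_x(t)$ be the multiset of fringe subtrees of $t$ with at most $x$ vertices. The next lemma is proved in Section 8.2.

**Lemma 7.1.** *There are $\varepsilon\in(0,1)$ and $c>0$ such that for all large $k$,*
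$$\mathbb E\operatorname{Var}\big(F(\tau^k)\mid\mathfrak h(\tau^k),\mathcal M_{\varepsilon k}(\tau^k)\big)\ge c\,a(k)^2h(k)^2.$$

*Proof of Theorem 1.3.* The upper bound follows from Theorem 1.2, since $nv(n)\asymp a(n)^2h(n)^2$ when $\theta>\theta_c$. We prove the lower bound.

**Step 1: bounded $v$.** We use a standard replacement argument. Choose $d\ge2$ with $\mathbb P(\xi=d)>0$. We build two trees $t_1,t_2$ whose internal vertices all have $d$ children, and we describe only their internal vertices. Start from a path $w_1w_2w_3$ rooted at $w_1$.

- If $\alpha\ne0$, attach one more vertex to $w_1$ for $t_1$, and to $w_2$ for $t_2$.
- If $\alpha=0$, attach a path of two vertices to $w_1$ for $t_1$, and one vertex to each of $w_1,w_2$ for $t_2$.

The two trees have the same size and height. The difference $F(t_1)-F(t_2)$ equals $2^\beta((2d+1)^\alpha-(3d+1)^\alpha)$ in the first case and $2^\beta-1$ in the second. It is nonzero.

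By (2.3), the expected number of fringe subtrees of $\tau^n$ equal to $t_1$ or $t_2$ is at least $cn$. Given their positions and the rest of the tree, their types are independent with a fixed nondegenerate law. By (7.1), $\operatorname{Var}F(\tau^n)\ge cn$.

**Step 2: unbounded $v$.** For $|t|=k\in(K/2,K]$, set
$$\varphi_K(t)=F(t)-\mathbb E\big[F(\tau^k)\mid\mathfrak h(\tau^k)=\mathfrak h(t),\ \mathcal M_{\varepsilon K/2}(\tau^k)=\mathcal M_{\varepsilon K/2}(t)\big].$$
Set $\varphi_K=0$ on other trees, and let $\Psi_K=F_{\varphi_K}(\tau^n)$. Take $K$ large with $K\le n/2$.

The subtrees of size at most $\varepsilon K/2$ cancel in $\varphi_K$. The others occupy boundedly many dyadic scales, so Lemma 3.1 and (2.1) give $\|\varphi_K(\tau^k)\|_2\le Ca(K)h(K)$. Lemma 7.1 gives the matching lower bound. A second use of Lemma 3.1 yields
$$\|\Psi_K\|_2^2\le Cn\,h(K)^2z(\log K)^2.$$

By (2.2), $\Psi_K$ is orthogonal to any $G(\tau^n)$ such that, for $K/2<|t|\le K$, the value $G(\mathsf c[t])$ depends on $t$ only through $|t|$, $\mathfrak h(t)$ and $\mathcal M_{\varepsilon K/2}(t)$. So $\Psi_K$ is centered and orthogonal to $\Psi_{K'}$ for $K'\le\varepsilon K/2$. Similarly, (2.2) and (7.1) give
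$$\mathbb E[\Psi_KF(\tau^n)]=\sum_{K/2<k\le K}\frac{\pi_ku_{n-k}}{\pi_n}\,\mathbb E[\varphi_K(\tau^k)^2]\ge cn\,h(K)z(\log K)^2.$$
Apply Bessel's inequality along $K_j=K_0(2/\varepsilon)^j$, with $K_0$ large and fixed. For large $n$ we get
$$\operatorname{Var}F(\tau^n)\ge cn\sum_{K_j\le n/2}z(\log K_j)^2\ge c\,nv(n).\qquad∎$$

## 8. Technical proofs

### 8.1. Proof of Lemma 2.1

We estimate errors in $L^1$, using (2.3) on the discrete side and (2.5) on the continuous side. By (2.6), replacing $\Phi$ by $\Phi_R$ costs at most $C/R$. Next replace $\psi_n$ and $\psi$ by a continuous function $\tilde\psi$ supported in a fixed compact subset of $(0,\infty)$. This costs at most
$$C\int_0^1|\psi(x)-\tilde\psi(x)|(1-x)^{-1/\gamma}\,\mathrm dx+o(1).$$
Both errors can be made arbitrarily small.

Uniformly for $k/n$ in the support of $\tilde\psi$, we have $a(k)/a(n)\sim(k/n)^\theta$ and $h(k)/h(n)\sim(k/n)^{1-1/\gamma}$. Hence, for a fringe subtree $t=\tau^n_w$ of such a size, $d_{\rm GHP}(\bar t,\mathsf{norm}_\gamma T^n_w)=o(1)\,\mathfrak h(\bar t)$. Up to an error that vanishes in $L^1$, the sum is therefore the one in (C), with
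$$G(T)=\sigma^{\theta-1}\tilde\psi(\sigma)\,\Phi_R(\mathsf{norm}_\gamma T).$$
This function is bounded and continuous. ∎

### 8.2. Proof of Lemma 7.1

**Step 1: an involution.** Fix $s,r>0$, and put $i=\lfloor sh(k)\rfloor$ and $j=\lfloor rh(k)\rfloor$. Let $x$ be a uniform vertex of $\tau^k$. If its generation is at least $i+2j$, write
$$\tau^k=\mathsf c_0[\mathsf c_1[\mathsf c_2[t]]],$$
where $x\in t$ and the holes of $\mathsf c_0,\mathsf c_1,\mathsf c_2$ are at generations $i,j,j$. Set $\tau'=\mathsf c_0[\mathsf c_2[\mathsf c_1[t]]]$. If the generation of $x$ is smaller, set $\tau'=\tau^k$.

This is a degree-preserving involution on pointed trees, so $\tau'$ has the law of $\tau^k$. Let $E_k$ be the event that the exchange takes place, that $|t|>\varepsilon k$, and that $\mathfrak h(\tau')=\mathfrak h(\tau^k)$. On $E_k$ the two trees also have the same $\mathcal M_{\varepsilon k}$. So the left side in the lemma is at least
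$$\tfrac14\,\mathbb E\big[(F(\tau')-F(\tau^k))^2;\ E_k\big].\tag{8.1}$$

**Step 2: passing to the limit.** Let $U$ be a uniform leaf of $\mathcal T$. For $u<H(U)$, let $\sigma_u,\mathfrak h_u$ be the mass and height of the subtree above the ancestor of $U$ at level $u$. Let $\mathcal T_{[u,u')}$ be the part of the ancestral line between levels $u$ and $u'$, together with the trees grafted on it. If $s+2r<H(U)$, let $\sigma'_u,\mathfrak h'_u$ be the same quantities after exchanging $\mathcal T_{[s,s+r)}$ and $\mathcal T_{[s+r,s+2r)}$. Set
$$\Delta=\int_0^{s+2r}\big((\sigma'_u)^\alpha(\mathfrak h'_u)^\beta-\sigma_u^\alpha\mathfrak h_u^\beta\big)\,\mathrm du.$$
Let $A(s,r)$ be the event that:

- $s+2r<H(U)$, and no tree is grafted at level $s$, $s+r$ or $s+2r$;
- the highest point of $\mathcal T_{[s,s+2r)}$ is at a level less than $\mathfrak h(\mathcal T)-r$;
- $\Delta\ne0$.

By Skorokhod's representation, assume that the pointed trees $(\bar\tau^k,x)$ converge almost surely to $(\mathcal T,U)$. The level at which a point branches off the ancestral line is a continuous function of distances. So if no tree is grafted at $u$ or $u'$, the mass and height of the discrete piece between these levels converge to those of $\mathcal T_{[u,u')}$. The same holds for the piece above $u$.

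Before and after the exchange, the masses and heights along the ancestral line are obtained from finitely many such pieces by sums and maxima. They are bounded below by the mass and height of $t$. By dominated convergence, on $A(s,r)$,
$$\frac{F(\tau')-F(\tau^k)}{a(k)h(k)}\to\Delta,\qquad\frac{|t|}k\to\sigma_{s+2r}>0.$$
Only vertices of $\mathsf c_1$ and $\mathsf c_2$ change generation, and they move by $j$. So on $A(s,r)$ we also have $\mathfrak h(\tau')=\mathfrak h(\tau^k)$ for large $k$. If $A(s,r)$ has positive probability, the lemma follows for small $\varepsilon$ from (8.1) and Fatou's lemma.

**Step 3: choosing $s$ and $r$.** Consider a tree of mass $m$ and height $l$ grafted at a level $u_0\in(0,H(U))$. Let $m_+,l_+>0$ be the limits of $\sigma_u,\mathfrak h_u$ as $u\downarrow u_0$. Call this tree *good* if $u_0+l<\mathfrak h(\mathcal T)$ and
$$l<l_+\ \text{ when }\alpha\ne0,\qquad l>l_+\ \text{ when }\alpha=0.$$

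By (D), with positive measure the heights of the three tallest grafted trees differ from each other by more than $H(U)$. The two tallest can then appear in either order, and for one of the orders the second tallest is good. Being good is scale invariant, so a good tree exists with positive $\mathbb N^{(1)}$-probability.

Fix a good tree and let $r\to0$ with $s\in(u_0-r,u_0)$. The other trees grafted in $[s,s+2r]$ have total mass and maximal height $o(1)$. The exchange moves the good tree from level $u_0$ to level $u_0+r$. So, uniformly in $s$, the interval $[s,s+2r]$ contributes to $\Delta$
$$r\big((m+m_+)^\alpha(l\vee l_+)^\beta-m_+^\alpha l_+^\beta\big)+o(r).$$

If $\alpha\ne0$, the bracket is nonzero. Since $l<l_+$, the masses and heights at levels $u<s$ are unchanged for small $r$.

If $\alpha=0$, the bracket has the sign of $\beta$. Since $l>l_+$, the heights at levels $u<s$ can only increase, so these levels cannot contribute with the opposite sign.

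In both cases $\Delta\ne0$ for small $r$. Thus, with positive probability, $A(s,r)$ holds for a set of pairs $(s,r)$ of positive Lebesgue measure. Fubini's theorem gives a deterministic pair for which $A(s,r)$ has positive probability. ∎

### 8.3. Proof of Proposition 1.5

We show that the shape functional is too strongly correlated with the number of leaves. Let $F$ and $G$ be the additive functionals with tolls $\varphi(t)=\log|t|-\mathbb E\log|\tau|$ and $\psi=\mathbf 1_\bullet-p_0$. Write $\langle X\rangle=\mathbb E[X(\tau)\mathrm e^{-\lambda|\tau|}]$. Put $y=\langle1\rangle$, $J=\log(1/\lambda)$ and $\mathfrak g(x)=\mathbb Ex^\xi$. As $\lambda\to0$, we have $1-y\asymp\sqrt\lambda$. Decomposing contexts along the ancestral line of the hole gives
$$\mathcal U:=\sum_mu_m\mathrm e^{-\lambda m}=\frac1{1-\mathrm e^{-\lambda}\mathfrak g'(y)}\asymp\lambda^{-1/2}.$$

By (2.2), $\langle F\rangle=\mathcal U\langle\varphi\rangle$ and $\langle G\rangle=\mathcal U\langle\psi\rangle$. Grouping pairs of vertices by their last common ancestor gives
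$$\langle FG\rangle/\mathcal U=\langle\varphi G+\psi F-\varphi\psi\rangle+\mathrm e^{-\lambda}\mathfrak g''(y)\langle F\rangle\langle G\rangle.\tag{8.2}$$
Suppose that $\mathbb E[F(\tau^n)^2]=O(n\log n)$. By (3.4) and the Cauchy-Schwarz inequality, the left side of (8.2) is then $O(\sqrt J)$.

We now evaluate the right side. Put $A(\lambda)=\langle G\rangle/p_0=\mathcal U\,(\mathrm e^{-\lambda}-y)$, which is bounded. Since $\varphi$ is centered and $\pi_n\asymp n^{-3/2}$,
$$\langle\varphi\rangle=-\mathbb E\big[\varphi(\tau)(1-\mathrm e^{-\lambda|\tau|})\big]=-J(1-y)+O(\sqrt\lambda).$$
So $\langle F\rangle=-JA(\lambda)+O(1)$ and $\langle\psi F\rangle=p_0JA(\lambda)+O(1)$.

By (3.4), $|A'(\lambda)|\le C/\lambda$. Also $A(x)=O(\mathrm e^{-x})$ for $x\ge1$. The identity $\log k=\int_0^\infty(\mathrm e^{-x}-\mathrm e^{-kx})\,\mathrm dx/x$ then gives
$$\langle\varphi G\rangle=p_0JA(\lambda)-p_0\int_\lambda^1A(\lambda+x)\frac{\mathrm dx}x+O(1).$$
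Hence the right side of (8.2) equals
$$p_0\Big(J\big(2A(\lambda)-\mathfrak g''(y)A(\lambda)^2\big)-\int_\lambda^1A(\lambda+x)\frac{\mathrm dx}x\Big)+O(1).\tag{8.3}$$

Let $\sigma_\xi^2=\operatorname{Var}\xi=\mathfrak g''(1)$. The tail $\mathbb E[\xi^2;\xi>x]\sim3c(\log x)^{-1/3}$ is slowly varying. So for some $c'>0$,
$$\mathfrak g''(y)=\sigma_\xi^2\big(1-(c'+o(1))J^{-1/3}\big).$$
By integration, $(1-\mathfrak g'(y))/(1-y)$ has the same expansion. Therefore $A(\lambda)=\sigma_\xi^{-2}(1+(c'+o(1))J^{-1/3})$. Substituting in (8.3) gives
$$p_0\sigma_\xi^{-2}\big(c'-\tfrac32c'+o(1)\big)J^{2/3}.$$
This is not $O(\sqrt J)$, a contradiction. ∎

## References

Statement numbers in [1], [10], [11], [16] and [17] refer to the arXiv versions.

[1] R. Abraham, J.-F. Delmas, M. Nassif. Global regime for general additive functionals of conditioned Bienaymé-Galton-Watson trees. *Probab. Theory Related Fields* 182 (2022). arXiv:2009.08185.

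[2] D. Aldous. The continuum random tree III. *Ann. Probab.* 21 (1993).

[3] G. Berzunza Ojeda, C. Holmgren, S. Janson. Fringe trees for random trees with given vertex degrees. arXiv:2312.04243.

[4] P. Billingsley. *Convergence of Probability Measures*, 2nd ed. Wiley, 1999.

[5] N. H. Bingham, C. M. Goldie, J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

[6] J.-F. Delmas, J.-S. Dhersin, M. Sciauveau. Cost functionals for large (uniform and simply generated) random trees. *Electron. J. Probab.* 23 (2018).

[7] T. Duquesne. A limit theorem for the contour process of conditioned Galton-Watson trees. *Ann. Probab.* 31 (2003).

[8] T. Duquesne, J.-F. Le Gall. Probabilistic and fractal aspects of Lévy trees. *Probab. Theory Related Fields* 131 (2005).

[9] T. Duquesne, M. Winkel. Mass erasure on measured $\mathbb R$-trees, applications to Lévy forests. arXiv:2608.09856.

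[10] J. A. Fill, S. Janson. The sum of powers of subtree sizes for conditioned Galton-Watson trees. *Electron. J. Probab.* 27 (2022). arXiv:2104.02715.

[11] J. A. Fill, S. Janson, S. Wagner. Conditioned Galton-Watson trees: the shape functional, and more on the sum of powers of subtree sizes and its mean. arXiv:2212.10871.

[12] J. A. Fill, N. Kapur. Limiting distributions for additive functionals on Catalan trees. *Theoret. Comput. Sci.* 326 (2004).

[13] I. A. Ibragimov, Yu. V. Linnik. *Independent and Stationary Sequences of Random Variables*. Wolters-Noordhoff, 1971.

[14] S. Janson. Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton-Watson trees. *Random Structures Algorithms* 48 (2016).

[15] S. Janson, R. Neininger. The size of random fragmentation trees. *Probab. Theory Related Fields* 142 (2008).

[16] I. Kortchemski. Sub-exponential tail bounds for conditioned stable Bienaymé-Galton-Watson trees. *Probab. Theory Related Fields* 168 (2017). arXiv:1504.04358.

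[17] M. Nassif. Zooming in at the root of the stable tree. *Electron. J. Probab.* 27 (2022). arXiv:2103.13649.
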